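# One arc and one integral: a short proof of Pohl's theorems on infinite-area Hecke triangle surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pohl proved that the Selberg zeta function of an infinite-area Hecke triangle surface is the Fredholm determinant of a meromorphic family of transfer operators. These operators are nuclear of order zero and arise from a cross section for the geodesic flow. She also proved that the zeta function factors into two billiard zeta functions. We give a short, complete proof of both theorems. The cross section lies over a single semicircle. One residue calculation gives nuclearity, meromorphic continuation and the poles together.

## 1. Results and background

Fix $\lambda>2$. On the upper half-plane $\mathbb H$ let
$$Tz=z+\lambda,\qquad Sz=-1/z,\qquad Jz=-\bar z,$$
and put $\Gamma=\langle S,T\rangle$ and $\widetilde\Gamma=\Gamma\cup J\Gamma$. Write $U\mathbb H$ for the unit tangent bundle. The geodesic flow of $X=\Gamma\backslash\mathbb H$ acts on $\Gamma\backslash U\mathbb H$, and the billiard flow is the induced flow on $\widetilde\Gamma\backslash U\mathbb H$. The Selberg zeta function is
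$$Z(s)=\prod_\gamma\prod_{k\ge0}\bigl(1-e^{-(s+k)\ell(\gamma)}\bigr),$$
where $\gamma$ runs over the periodic orbits of the geodesic flow and $\ell(\gamma)$ is the least period.

Following [P], a *cross section* is a set that every orbit meets discretely and that every periodic orbit meets. A *discretization* is a cross section whose first return map acts on the forward endpoints of geodesics through a map $F$. Its transfer operator is
$$L_sf(x)=\sum_{F(x')=x}|F'(x')|^{-s}f(x').$$

Let $B$ be the Banach space of functions continuous on $|z|\le1$ and holomorphic on $|z|<1$, with the supremum norm. All complex powers are principal values.

**Theorem A.** *The unit vectors crossing the semicircle $|z|=1$ inwards give a uniformly expanding discretization of the geodesic flow on $X$, with transfer operator*
$$L_sf(z)=\sum_{n\ne0}\bigl((n\lambda-z)^2\bigr)^{-s}f\Bigl(\frac1{n\lambda-z}\Bigr).\tag{1}$$

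1. *For $\operatorname{Re}s>\frac12$, the operator $L_s$ is nuclear of order $0$ on $B$.*
2. *The map $s\mapsto L_s$ extends meromorphically to $\mathbb C$, with values in such operators. Its poles are simple and lie at $s=\frac12-k$, $k\in\mathbb N_0$.*
3. *The function $\det(1-L_s)$ is meromorphic on $\mathbb C$, with at most simple poles at these points and no others.*
4. *The product $Z(s)$ converges absolutely for large $\operatorname{Re}s$, and $Z(s)=\det(1-L_s)$ throughout its half-plane of absolute convergence.*

**Theorem B.** *Half of this cross section gives a discretization of the billiard flow. Giving the orientation-reversing branches the weight $\pm1$ yields transfer operators $L_s^\pm$ with the following properties.*

1. *They are nuclear of order $0$ on $B$ for $\operatorname{Re}s>\frac12$. The family $L_s^+$ extends meromorphically with simple poles at $s=(1-k)/2$, $k\in\mathbb N_0$. The family $L_s^-$ extends to an entire family.*
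2. *The functions $Z_\pm(s)=\det(1-L_s^\pm)$ are meromorphic, $Z_-$ is entire, and $Z=Z_+Z_-$.*
3. *For large $\operatorname{Re}s$,*
$$Z_+(s)=\prod_\gamma\prod_{k\ge0}\bigl(1-\varepsilon_\gamma^{k}e^{-(s+k)\ell(\gamma)}\bigr),\qquad Z_-(s)=\prod_\gamma\prod_{k\ge0}\bigl(1-\varepsilon_\gamma^{k+1}e^{-(s+k)\ell(\gamma)}\bigr).$$
*Here $\gamma$ runs over the periodic billiard orbits, and $\varepsilon_\gamma=\pm1$ is the determinant of the corresponding primitive hyperbolic element of $\widetilde\Gamma$.*

These statements contain Theorems A and B of [P], with a different choice of discretization. Pohl's Theorem A allows poles of order up to $2$ at all points $(1-k)/2$.

### Earlier proofs

Pohl [P] imports a seven-component cross section from [P2], reduces it, and then accelerates it at the cusp. She obtains a $4\times4$ operator matrix, whose analysis is adapted from earlier work. Much more general versions of this construction are in [PW] and [FP].

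The scalar operator (1) is due to Naud, Pohl and Soares [NPS]. The simplest proof of the determinant identity known to me is that of Soares [So]. It also covers unitary twists, which are not considered here. It uses:

- singular-value estimates on a Bergman space;
- the combinatorics of words in $\Gamma$;
- Mayer's strip-by-strip continuation $L_s=\mathcal F_s+L_{s+1/2}\Psi$, which relies on the continuation of Hurwitz–Lerch zeta functions.

His theorem and its corollary give trace class operators and the possible locations of the poles. They do not assert a cross section, order zero, a bound on pole orders, or Theorem B.

Fedosova [F] starts from Soares's identity and continues the determinant by estimating a matrix of Riemann zeta values. This confines the poles to $\frac12-\mathbb N_0$. That $Z$ has at most simple poles there also follows from the scattering theory of Doll and Pohl [DP]. So the sharper description of the poles of $Z$ is not new.

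### What is new

The contribution is the proof, which makes two simplifications.

- **One geometric step.** We identify (1) as the first-return operator of a single arc. This gives both the discretization and the enumeration of closed geodesics. It needs no reduction, no acceleration, and no normal form or conjugacy theorem for words in $\Gamma$.
- **One analytic step.** We write down a nuclear expansion of $L_s$ that is valid for all $s$ at once. This replaces the singular-value estimates, the strip-by-strip continuation and the analysis of the polar parts. No property of the Riemann, Hurwitz or Lerch zeta function is assumed. Changing one sign gives the operators of Theorem B.

The underlying tools are classical. Coding geodesics by the walls they cross goes back to Koebe and Morse (see also [Se]). The map $F$ is a nearest-multiple continued fraction map; compare [MS] for cofinite Hecke groups. Expanding $f$ at the cusp is Mayer's idea [M], and the contour computation of traces follows Ruelle [R]. Lemma 3 is a form of the Jensen–Lindelöf integral for the Hurwitz zeta function (see [L], [JB]). Everything needed from these sources is proved below.

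### The two facts we quote

Beyond elementary complex analysis and hyperbolic geometry, we use only the following.

**Hecke's fundamental domain** [H]. The $\Gamma$-translates of $\{z\in\mathbb H:|z|>1,\ |\operatorname{Re}z|<\lambda/2\}$ are pairwise disjoint, and their closures cover $\mathbb H$.

**The basic formulas of Fredholm theory** [G]. Let $c_j(f)$ be the $j$-th Taylor coefficient of $f\in B$, so that $|c_j(f)|\le\|f\|$. Suppose $Af=\sum_{j\ge0}c_j(f)h_j$, where $h_j\in B$ and $\|h_j\|$ decays geometrically. Then $A$ is nuclear of order $0$ by definition, and
$$\det(1-A)=\sum_{K\subset\mathbb N_0\text{ finite}}(-1)^{|K|}\det\bigl(c_i(h_j)\bigr)_{i,j\in K}.\tag{2}$$
If $\|A\|<1$, then also
$$\det(1-A)=\exp\Bigl(-\sum_{m\ge1}\frac{\operatorname{tr}A^m}{m}\Bigr),\qquad \operatorname{tr}A^m=\sum_{j\ge0}c_j(A^mz^j).\tag{3}$$

## 2. The arc

Let $\sigma_n$ be the semicircle $|z-n\lambda|=1$ in $\mathbb H$. Since $\lambda>2$, distinct $\sigma_n$ are at hyperbolic distance at least some $d>0$. Let $\Omega$ be the open region above all of them, and call the sets $g\Omega$, $g\in\Gamma$, *tiles*.

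The translates of Hecke's domain by powers of $T$ form an open dense subset of $\Omega$. Hence the closures of the tiles cover $\mathbb H$, and
$$g\Omega\cap\Omega\ne\emptyset\quad\Longrightarrow\quad g\in\langle T\rangle.\tag{4}$$

Let $C$ be the set of unit vectors based on $\sigma_0$ and pointing into $|z|<1$. Thus $\Gamma C$ is the set of vectors at which a geodesic leaves a tile. Recording the forward endpoint $x$ and the backward endpoint $y$ identifies
$$C=I\times Y,\qquad I=(-1,1),\qquad Y=(\mathbb R\cup\{\infty\})\setminus[-1,1].$$

For $n\ne0$ put $g_n=ST^{-n}$, so that $g_n(z)=1/(n\lambda-z)$. The intervals $g_n(I)$ are pairwise disjoint. With $q=1/(\lambda-1)<1$ we have
$$|g_n(z)|\le q,\qquad |g_n'(z)|\le q^2\qquad(|z|\le1).\tag{5}$$

**Lemma 1.** *Only the identity of $\Gamma$ maps a vector of $C$ into $C$, and the image of $C$ in $\Gamma\backslash U\mathbb H$ is a cross section. The geodesic through $(x,y)\in C$ meets $\Gamma C$ at a later time if and only if $x\in g_n(I)$ for some $n\neq0$. It then first does so in $g_nC$.*

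*Proof.* If $v$ and $gv$ both lie in $C$, the points just behind $gv$ lie in $\Omega\cap g\Omega$. By (4), $g$ is a power of $T$. Comparing base points gives $g=1$.

The map $S$ preserves $\sigma_0$ and exchanges its sides. So for $v=(x,y)\in C$, the geodesic through $Sv$ enters $\Omega$ across $\sigma_0$, heading for $Sx$. It stays in $\Omega$ forever unless $Sx\in I-n\lambda$ for some $n\ne0$, that is, unless $x\in g_n(I)$. In that case it leaves $\Omega$ across $\sigma_{-n}$, at a vector of $T^{-n}C$, after time at least $d$. Applying $S$ proves the assertions about returns, and also discreteness.

It remains to show that the axis of any hyperbolic $a\in\Gamma$ has a tangent vector in $\Gamma C$. After conjugation, the axis meets $\overline\Omega$. If it lay in $\Omega$ or equalled some $\sigma_n$, then $a\Omega$ would meet $\Omega$, because $a$ preserves its axis and each side of it. This contradicts (4). So the axis crosses some $\sigma_n$ transversally, and either $T^{-n}$ or $ST^{-n}$ takes its tangent vector there into $C$. ∎

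The first return map is therefore
$$R(x,y)=(g_n^{-1}x,\,g_n^{-1}y)\qquad\text{on } g_n(I)\times Y.$$
Its first coordinate is a map $F$ with inverse branches $g_n\colon I\to I$. By (5), $F$ is uniformly expanding, and its transfer operator is (1).

One may, as in [P], discard the geodesics that return only finitely often in either time direction. Then $R$ is defined everywhere, and neither the periodic orbits nor formula (1) change.

For a word $w=(n_1,\dots,n_m)$ of nonzero integers, write $|w|=m\geq1$ and $g_w=g_{n_1}\cdots g_{n_m}$. By (5), $g_w$ is a contraction of the closed unit disc, and it maps $\overline I$ into $I$. It thus has a unique fixed point $x_w$ in the disc, which is attracting and lies in $I$. Its other fixed point $y_w$ lies in $Y$.

Let $m_\gamma\geq1$ be the number of points in which a periodic orbit $\gamma$ meets the cross section.

**Lemma 2.** *To each word $w$ one can assign a periodic orbit $\gamma$ and an integer $r\ge1$ with $g_w'(x_w)=e^{-r\ell(\gamma)}$. Each pair $(\gamma,r)$ arises from exactly $m_\gamma$ words, all of length $rm_\gamma$.*

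*Proof.* The domain of $R^m$ is the disjoint union of the sets $g_w(I)\times Y$ with $|w|=m$, and $R^m$ acts on each as $g_w^{-1}$. So $w\mapsto v_w=(x_w,y_w)$ is a bijection from the words of length $m$ to the fixed points of $R^m$. These fixed points consist of the $m_\gamma$ crossing points of each $\gamma$ for which $m=rm_\gamma$ with $r$ an integer.

By Lemma 1, the $m$-th return of the geodesic through $v_w$ occurs at $g_wv_w$. Thus $g_w$ translates its axis by $r\ell(\gamma)$, and its derivative at the attracting fixed point is $e^{-r\ell(\gamma)}$. ∎

## 3. The integral

For $p\in\mathbb C$ and $|z|\le1$ define
$$E_p(z)=\frac{\pi}{2\lambda^2}\int_{-\infty}^{\infty}\frac{(\lambda/2+it)^{1-p}}{\cos^2\bigl(\pi(z+it)/\lambda\bigr)}\,dt .$$

**Lemma 3.** *The map $p\mapsto E_p$ is entire with values in $B$, and $E_1$ is the constant $1/\lambda$. Uniformly for $p$ in bounded sets,*
$$\|E_{p+j}\|=O\bigl((2/\lambda)^j\bigr)\qquad(j\in\mathbb N_0).\tag{6}$$
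*For $\operatorname{Re}p>1$,*
$$\sum_{n\ge1}(n\lambda-z)^{-p}=\frac{E_p(z)}{p-1}.\tag{7}$$

*Proof.* The real part of $\cos(\pi(z+it)/\lambda)$ is at least $\cos(\pi/\lambda)\cosh\bigl(\pi(t+\operatorname{Im}z)/\lambda\bigr)$, and $\cos(\pi/\lambda)>0$ because $\lambda>2$. So the factor $\cos^{-2}$ is $O(e^{-2\pi|t|/\lambda})$, uniformly in $z$. This shows that $E_p$ is entire in $p$. Since $|\lambda/2+it|\ge\lambda/2$, it also gives (6).

For $p=1$ the integrand has antiderivative $\frac{\lambda}{\pi i}\tan(\pi(z+it)/\lambda)$. The integral is then $2\lambda/\pi$, so $E_1=1/\lambda$.

For (7), consider
$$u\longmapsto\frac{(\pi/\lambda)^2\,u^{1-p}}{\sin^2\bigl(\pi(u+z)/\lambda\bigr)}.$$
Its upward integral along $\operatorname{Re}u=\lambda/2$ is $2\pi iE_p(z)$. Its poles to the right of this line are $u=n\lambda-z$, $n\ge1$, with residues $(1-p)(n\lambda-z)^{-p}$. The exponential decay allows us to move the line to $\operatorname{Re}u=(N+\frac12)\lambda$, where the integral is $O(N^{1-\operatorname{Re}p})$. Letting the integer $N$ tend to infinity gives (7). ∎

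**Proof of Theorem A, parts 1–3.** Let $\operatorname{Re}s>\frac12$ and insert the Taylor series of $f$ into (1). The terms are $O(|n|^{-2\operatorname{Re}s}q^j)$, so we may sum over $n$ first. By (7),
$$\boxed{\;L_sf=\sum_{j\ge0}c_j(f)\,h_{j,s},\qquad h_{j,s}(z)=\frac{E_{2s+j}(z)+(-1)^jE_{2s+j}(-z)}{2s+j-1}.\;}\tag{8}$$

Each $h_{j,s}$ is meromorphic in $s\in\mathbb C$. Since $E_1$ is a nonzero constant, $h_{j,s}$ is entire for odd $j$, while $h_{2k,s}$ has a single simple pole, at $s=\frac12-k$.

By (6), $\|h_{j,s}\|=O((2/\lambda)^j)$ as $j\to\infty$, uniformly on bounded sets of $s$. Hence (8) defines a family of nuclear operators of order $0$ that is meromorphic on $\mathbb C$ in the nuclear norm, with the stated poles. This proves parts 1 and 2.

By Bessel's inequality, $\sum_i|c_i(h)|^2\le\|h\|^2$. Hadamard's inequality therefore bounds the minor indexed by $K$ in (2) by $\prod_{j\in K}\|h_{j,s}\|$. So (2) converges locally uniformly away from the poles, and
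$$|\det(1-L_s)|\le\prod_{j\ge0}\bigl(1+\|h_{j,s}\|\bigr).$$
Near $s_0=\frac12-k$ only the factor $j=2k$ is unbounded, and the product is $O(|s-s_0|^{-1})$. This proves part 3. ∎

## 4. The determinant

**Proof of Theorem A, part 4.** Take $s$ real and so large that
$$\theta=\sum_{n\ne0}(|n|\lambda-1)^{-2s}<1.$$
Then $\|L_s\|\le\theta$, so (3) applies. Iterating (1) gives
$$L_s^mf=\sum_{|w|=m}\phi_w\cdot(f\circ g_w),\qquad \sum_{|w|=m}\|\phi_w\|\le\theta^m,$$
where $\phi_w$ is holomorphic near the closed disc. By the chain rule, $\phi_w=|g_w'|^s$ on $I$.

Since $|g_w|\le q<1$, Cauchy's formula and the geometric series give
$$\sum_{j\ge0}c_j\bigl(\phi_w(z)\,g_w(z)^j\bigr)=\frac1{2\pi i}\oint_{|z|=1}\frac{\phi_w(z)}{z-g_w(z)}\,dz.$$
The denominator vanishes only at $x_w$, and the zero is simple. Summing over $w$, with absolute convergence, we obtain
$$\operatorname{tr}L_s^m=\sum_{|w|=m}\frac{\phi_w(x_w)}{1-g_w'(x_w)}.\tag{9}$$

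The absolute values of these terms add up to at most $\theta^m/(1-q^2)$. We may therefore regroup them by Lemma 2:
$$\sum_{m\ge1}\frac{\operatorname{tr}L_s^m}{m}
=\sum_\gamma\sum_{r\ge1}\frac1r\,\frac{e^{-rs\ell(\gamma)}}{1-e^{-r\ell(\gamma)}}
=-\sum_\gamma\sum_{k\ge0}\log\bigl(1-e^{-(s+k)\ell(\gamma)}\bigr).\tag{10}$$

In particular, the product $Z$ converges absolutely in a right half-plane. By (3), $Z(s)=\det(1-L_s)$ for large real $s$. The identity theorem extends this to the whole half-plane of absolute convergence. ∎

This completes the proof of Theorem A.

## 5. The billiard: proof of Theorem B

**Cross section.** The reflection $J$ acts on $C$ by $(x,y)\mapsto(-x,-y)$. Put $\widetilde C=(0,1)\times Y$. By Lemma 1, only the identity of $\widetilde\Gamma$ maps a vector of $\widetilde C$ into $\widetilde C$, and return times are at least $d$.

A periodic billiard orbit lifts to a periodic geodesic on $X$. This geodesic meets $C$, and does so with $x\ne0$, since a geodesic with $x=0$ never returns. So $\widetilde C$ gives a cross section for the billiard flow.

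Its return map is $R$, followed by $J$ when the new forward endpoint is negative. The inverse branches are thus $g_n$ and $g_nJ$ for $n\ge1$. They act on $(0,1)$ by $x\mapsto1/(n\lambda\mp x)$, with disjoint images. We extend these formulas holomorphically to the disc, where they satisfy (5). The weighted transfer operators are
$$L_s^\pm f(z)=\sum_{n\ge1}\Bigl[(n\lambda-z)^{-2s}f\Bigl(\frac1{n\lambda-z}\Bigr)\pm(n\lambda+z)^{-2s}f\Bigl(\frac1{n\lambda+z}\Bigr)\Bigr].$$

**Continuation.** By (7), these operators are given by (8) with $(-1)^j$ replaced by $\pm1$. The estimates of Section 3 are unchanged. With the sign $+$, the $j$-th term has a simple pole at $s=(1-j)/2$. With the sign $-$, every term is entire because $E_1$ is constant. This proves part 1, and shows that $Z_+$ is meromorphic and $Z_-$ is entire.

**Factorization.** Put $b_{ij}=2c_i(E_{2s+j})/(2s+j-1)$. The matrices of $L_s^+$, $L_s^-$ and $L_s$ in (2) are obtained from $(b_{ij})$ by keeping, respectively,

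- the entries with $i$ even,
- the entries with $i$ odd,
- the entries with $i\equiv j\pmod 2$,

and setting the others to zero.

So only sets of even indices contribute to $\det(1-L_s^+)$, and only sets of odd indices contribute to $\det(1-L_s^-)$. The minor of $L_s$ indexed by $K$ is the minor of $L_s^+$ on the even part of $K$ times the minor of $L_s^-$ on the odd part. Multiplying the absolutely convergent series (2) gives $Z=Z_+Z_-$. This proves part 2.

**Euler products.** A periodic billiard orbit $\gamma$ passes through $\widetilde C$, so the tangent vectors of any lift to $\mathbb H$ have trivial stabilizer in $\widetilde\Gamma$. The group preserving the oriented lift therefore acts on it faithfully and discretely by translations, and is infinite cyclic. Its forward generator $a_\gamma$ is the primitive hyperbolic element of $\gamma$, possibly a glide reflection, and has norm $e^{\ell(\gamma)}$. Conversely, every primitive hyperbolic element is the forward generator for its own axis. Thus periodic orbits correspond bijectively to the primitive conjugacy classes that index the products in [P, §6], and $\varepsilon_\gamma=\det a_\gamma$.

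Apply the proofs of Lemma 2 and of (9) with $(0,1)$ in place of $I$ and with the new branches. A word assigned to $(\gamma,r)$ gives an element $g_w$ conjugate to $a_\gamma^r$. Only two signs change:

- An isometry that reverses orientation is decreasing on the boundary, so $g_w'(x_w)=\varepsilon_\gamma^re^{-r\ell(\gamma)}$.
- The weight is $\phi_w(x_w)=\chi_\gamma^re^{-rs\ell(\gamma)}$, where $\chi_\gamma=1$ for $L_s^+$ and $\chi_\gamma=\varepsilon_\gamma$ for $L_s^-$.

The bounds on absolute values are the same as before, and (10) becomes
$$\sum_{m\ge1}\frac{\operatorname{tr}(L_s^\pm)^m}{m}
=\sum_\gamma\sum_{r\ge1}\frac1r\,\frac{\chi_\gamma^re^{-rs\ell(\gamma)}}{1-\varepsilon_\gamma^re^{-r\ell(\gamma)}}
=-\sum_\gamma\sum_{k\ge0}\log\bigl(1-\chi_\gamma\varepsilon_\gamma^ke^{-(s+k)\ell(\gamma)}\bigr).$$
Formula (3) and the identity theorem give part 3. ∎
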